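\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}\newcommand{\R}{\mathbb{R}}\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}\newcommand{\calD}{\mathcal{D}}
\newcommand{\rh}{\rho_{\mathrm{harm}}}
\newcommand{\Eh}{\mathcal{E}_{\mathrm{harm}}}\newcommand{\Et}{\mathcal{E}_{\mathrm{tot}}}
\newcommand{\sP}{\mathsf{P}}\newcommand{\sM}{\mathsf{M}}\newcommand{\sE}{\mathsf{E}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{example}{Example}

\begin{document}
\title{Priority Coordination Games on Regular Graphs:\\ Exactly When the Design Limit Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a priority coordination game, each agent picks one of $K$ levels and is paid according to the number of conflicting
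agents served before it. The harmonic share of the game is the relative squared error of its best potential
approximation. Lin, Lan, Nguyen and Kawahara proved, with computer assistance, that affine payoffs minimise this share
on the complete conflict graph when ties follow a total order and $K\ge3$. This paper decides the same question for
every $d$-regular graph, every deterministic tie-breaking protocol and every $K\ge3$. Unless $(d,K)=(2,3)$, the smallest
share is $1/(d+1)$ if and only if the in-degrees of the protocol satisfy an explicit linear condition, and it is then
attained by affine payoffs alone. The remaining pair has an explicit criterion of its own, and for continuous priorities
no condition is needed. The proofs use no computer. Outside these hypotheses the limit fails by more than a constant
factor. Under a regular tournament on $N$ agents the share can be exponentially small in $N$. With two levels and a total
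order, its minimum has order $N^{-3/2}$ and is below $1/N$ exactly when $N\ge7$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hen} vehicles or robots compete for space, a simple way to decide who moves first is to let each of them
declare a priority. The resulting interaction is often modelled as a potential game \cite{MS}, in which all agents climb
one common objective. The Hodge decomposition \cite{CMOP} measures the error of such a model: it is the fraction $\rh$ of
the squared incentives that no common objective reproduces.

Lin, Lan, Nguyen and Kawahara \cite{LLNK} asked how small a designer can make $\rh$ by choosing the payoff attached to each
rank. Affine payoffs give $1/(d+1)$ on every $d$-regular conflict graph. Their main theorem says that nothing does better
if the graph is complete, ties are broken by a total order, and there are $K\ge3$ levels. They found numerical
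counterexamples on a few other graphs and left three questions open. \emph{Does the limit hold on all regular graphs when
priorities are continuous? Does it survive tie-breaking with directed cycles? For which numbers $N$ of agents does it fail
at $K=2$?}

We answer all three questions, the first two as part of a classification.

\emph{Graphs.} Let $N_b$ count the agents that lose ties to exactly $b$ neighbours. For $K\ge3$ and $(d,K)\ne(2,3)$, the
limit $1/(d+1)$ holds precisely when $(d-b)N_b+(b+1)N_{b+1}$ does not depend on $b$. No other feature of the graph or the
protocol matters. For continuous priorities the limit always holds.

\emph{Cycles.} On the complete graph with $N\ge4$, a single directed cycle in the protocol destroys the limit, for every
finite $K$.

\emph{Two levels.} Under a total order the limit fails for all $N\ge7$, and even its order of magnitude is wrong.

The contributions are as follows.
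\begin{enumerate}
\item \emph{A classification} (Theorem~\ref{thm:main}) for all regular graphs, all protocols and all $K\ge3$. It contains
\cite[Thm.~2]{LLNK} and gives that theorem a proof without computer assistance.
\item \emph{An exponential collapse} (Theorem~\ref{thm:collapse}) under protocols in which every agent wins half of its ties.
\item \emph{The order of the limit for two levels} (Theorem~\ref{thm:two}), which also completes the classification on
complete graphs (Corollary~\ref{cor:complete}).
\end{enumerate}

\subsection{Related Work}
\emph{Decompositions of games.} The potential and harmonic components were introduced in \cite{CMOP}. The model and the
design problem come from \cite{LLNK}, as do several tools used here: the splitting by interaction order, the sign argument
of Lemma~\ref{lem:comp}, the averaged increments \eqref{eq:x} with their norm formulas, and the idea of comparing
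quadratic forms on the levels. The proof in \cite{LLNK} relies on the way a total order pairs in-degrees along the edges of
the complete graph. We discard that information and compensate with the interactions of three and four agents, which
\cite{LLNK} only needs to be nonnegative. The cases $K=2$, $N\le7$ are quoted from the exact computations of \cite{LLNK}.

\emph{Variance inequalities.} Inequality \eqref{eq:poincare} is the classical discrete Poincar\'e inequality weighted by the
Stein kernel; see \cite{ERS}. The tail bounds are Hoeffding's \cite{H}.

\subsection{Organisation and Notation}
Section~\ref{sec:model} sets up the problem, Section~\ref{sec:regular} states the classification, and
Section~\ref{sec:complete} treats complete graphs. The longer proofs are in the appendices.

Functions of the profile carry the uniform measure, with $\|g\|^2=\E g^2$. The operator $A_i$ averages over the $i$-th
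coordinate, and $[g]_T=\prod_{j\in T}(I-A_j)\prod_{j\notin T}A_j\,g$ is the Hoeffding component on $T$. We write $\Delta$
for the forward difference and $\one$ for the all-ones vector. A quadratic form and its bilinear form share one symbol.

\section{Model and Problem Statement}\label{sec:model}
\subsection{Priority Games}
The $N$ agents are the vertices of a simple $d$-regular graph, not necessarily connected. We assume $d\ge2$, since for $d=1$
every payoff is affine, and throughout we put
\[
n=d+1,\qquad m=d-1 .
\]
Agent $i$ chooses a level $s_i\in\{0,\dots,K-1\}$. A \emph{protocol} is an orientation of the edges. A neighbour $j$
\emph{precedes} $i$ if $s_j>s_i$, or if $s_j=s_i$ and $j\to i$. For $f:\{0,\dots,d\}\to\R$, agent $i$ receives
$u_i=f(\#\{\text{neighbours preceding }i\})$. With \emph{continuous priorities}, $s_i\in[0,1]$ and ties have measure zero.

\subsection{The Two Energies}
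The gains from unilateral moves form a vector, the flow of the game. Its squared norm is $\Et$, and its squared distance from
the flows of potential games is $\Eh$. The harmonic share is $\rh=\Eh/\Et$. Comparing two adjacent levels shows that
$\Et>0$ unless $f$ is constant.

\begin{lemma}[Energies, {\cite[Lemma~1]{LLNK}}]\label{lem:energy}
Up to a common positive factor,
\[
\Et=K^2\sum_T\sum_{i\in T}\|[u_i]_T\|^2,\qquad
\Eh=\Et-K^2\sum_{T\ne\emptyset}\frac1{|T|}\Big\|\sum_{i\in T}[u_i]_T\Big\|^2 .
\]
For continuous priorities the same formulas hold without $K^2$ \cite[Appendix~S-C]{LLNK}.
\end{lemma}

\subsection{Problem Statement}
The \emph{design limit holds} if $\rh\ge1/n$ for every nonconstant $f$. Equivalently, the quadratic form
\begin{equation}\label{eq:Q}
Q(f):=n\Eh-\Et=\sum_{T\neq\emptyset}Q_T,\qquad
Q_T=K^2\Big[d\sum_{i\in T}\|[u_i]_T\|^2-\frac n{|T|}\Big\|\sum_{i\in T}[u_i]_T\Big\|^2\Big],
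\end{equation}
is positive semidefinite. We write $Q^{(\ell)}=\sum_{|T|=\ell}Q_T$. The problem is to decide when the limit holds.

Let $b_i$ be the in-degree of $i$, and let $N_b$ be the number of agents of in-degree $b$. Call the protocol \emph{spread} if
\begin{equation}\label{eq:spread}
(d-b)N_b+(b+1)N_{b+1}=Nd/d=N\qquad(0\le b\le d-1).
\end{equation}
The left-hand sides always add up to $Nd$, so the condition only asks them to be equal. Solving the recursion, a protocol is
spread if and only if, for some real $\theta$,
\begin{equation}\label{eq:w}
w_b:=\frac{nN_b}N=1+\theta(-1)^b\binom db\qquad(0\le b\le d).
\end{equation}

\begin{example}
A total order on the complete graph is spread, with $\theta=0$. On $K_{3,3}$, serving one side first gives
$(N_b)=(3,0,0,3)$, which is not spread. Moving one agent from the first side to the end of the order gives $(2,0,3,1)$,
which is spread with $\theta=1/3$. For $d=2$ every protocol is spread, because sources and sinks are equally numerous.
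\end{example}

\section{Regular Conflict Graphs}\label{sec:regular}
\begin{theorem}[Classification]\label{thm:main}
Consider any protocol on any $d$-regular graph, $d\ge2$.
\begin{enumerate}
\item[(a)] If the protocol is not spread, then for every $K\ge2$ some strictly decreasing $f$ has $\rh<1/(d+1)$.
\item[(b)] If it is spread, $K\ge3$ and $(d,K)\ne(2,3)$, then every nonconstant $f$ has $\rh\ge1/(d+1)$, with equality if and
only if $f$ is affine.
\item[(c)] Let $(d,K)=(2,3)$. Let $e$ count the edges with exactly one endpoint of in-degree $1$, and let $t_1$ and $t_2$
count the transitive and the cyclic triangles. For every non-affine $f$, the sign of $\rh-1/3$ is that of
\[
\Gamma=10N-12N_1+9e+36t_1+6t_2 .
\]
\item[(d)] For continuous priorities, the conclusion of (b) always holds.
\end{enumerate}
\end{theorem}

The exception in (c) is real. A cycle of length $N\ge4$, ordered consecutively, has $\Gamma=42-2N$, so with three levels the
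limit fails on it from $N=22$ onwards.

The proof, in Appendix~\ref{app:A}, has four stages.
\begin{enumerate}
\item \emph{Splitting by order.} Interactions of three or more agents contribute an explicit nonnegative amount to $Q$,
whichever triangles the graph contains.
\item \emph{The one- and two-agent terms.} An exact identity shows that affine payoffs are critical points of $\rh$ if and only
if the protocol is spread. This gives (a). For spread protocols, the way in-degrees are paired along edges enters only through
a sum of squares.
\item \emph{Two inequalities on a path.} Two negative terms remain, both variances over the in-degrees. Some $N_b$ may vanish,
but \eqref{eq:spread} lets the agents of in-degree $b-1$ pay for those of in-degree $b$.
\item \emph{Assembly.} This covers all cases except $d=2$ and $K=3$, $d\le5$, where explicit matrices of order at most four
finish the proof.
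\end{enumerate}

Part (a) is proved by a small perturbation, but the gain from a large one can be enormous.

\begin{theorem}[Exponential collapse]\label{thm:collapse}
If every agent has in-degree $d/2$, then for every $K\ge2$ some strictly decreasing $f$ has
$\rh<24\exp(-d/(2K^2))$.
\end{theorem}
\begin{proof}
Put $c_i=K-1-s_i$ and $f(r)=-\min(\lfloor Kr/d\rfloor,K-1)$. Given $c_i$, the number of neighbours preceding $i$ is a sum of $d$
independent indicators, and its mean is $d(c_i+\frac12)/K$. By Hoeffding's inequality, $u_i=-c_i$ outside an event of
probability at most $2e^{-d/(2K^2)}$. The payoffs $-c_i$ form a potential game. Let $u^0$ be its flow and $u$ the flow of $f$.
Then
\[
\rh\le\sin^2\angle(u,u^0)\le\frac{\|u-u^0\|^2}{\|u^0\|^2}\le\frac{2(K-1)^2e^{-d/(2K^2)}}{(K^2-1)/12}<24e^{-d/(2K^2)} .
\]
The strict inequality persists for $f(r)-\varepsilon r$ with small $\varepsilon>0$.
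\end{proof}

\section{Complete Conflict Graphs}\label{sec:complete}
Here $N=n$, and a protocol is a tournament. For odd $N$, Theorem~\ref{thm:collapse} applies to regular tournaments. We first
treat the case that Theorem~\ref{thm:main} leaves aside.

\begin{theorem}[Two levels]\label{thm:two}
Let $K=2$ and let the protocol be a total order on the complete graph, $N\ge3$.
\begin{enumerate}
\item[(a)] The payoff $f(r)=r(r-N+1)$ has $\rh=\dfrac{N+9}{2N(N+1)}$. Hence, for every $N\ge8$, some strictly decreasing payoff
has $\rh<1/N$.
\item[(b)] As $N\to\infty$, the minimum of $\rh$ over nonconstant $f$ is $\Theta(N^{-3/2})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:B}. The order in (b) is attained by a V-shaped payoff. Agents at the upper level then see
almost only its left branch, and agents at the lower level almost only its right branch. The game would be a potential game
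but for about $\sqrt N$ agents at each end of the tie-breaking order.

\begin{corollary}[All tournaments]\label{cor:complete}
On the complete graph with $N\ge3$ and $K\ge2$, the limit $1/N$ holds exactly in the following cases: the protocol is a total
order and $K\ge3$; it is a total order, $K=2$ and $N\le6$; it is the cyclic triangle and $K\ge3$.
\end{corollary}
\begin{proof}
A tournament has at most one source, so \eqref{eq:w} forces $\theta=N_0-1\in\{0,-1\}$. If $\theta=0$, the in-degrees are
$0,\dots,d$ and the tournament is transitive. If $\theta=-1$, then $N_2=1-\binom d2\ge0$, which gives the cyclic triangle.
For $K\ge3$ apply Theorem~\ref{thm:main}; the two triangles have $\Gamma=72$ and $\Gamma=0$.

Let $K=2$. Protocols that are not spread fail by Theorem~\ref{thm:main}(a). On the cyclic triangle, $f(r)=r(r-2)$ gives each
agent $-1$ if its two neighbours have equal levels and $0$ otherwise, up to terms that do not depend on its own level or are
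shared with a neighbour; precisely, \eqref{eq:norms} with $x_{\pm1}=\pm1$ gives $\Eh=0$, as mixed triples vanish at $K=2$.
For total orders, Theorem~\ref{thm:two} covers $N\ge8$. The limit holds for $N\le6$ and fails for $N=7$ by
\cite[Thm.~2 and Remark~3]{LLNK}.
\end{proof}

\section{Conclusion}
With at least three levels, the design limit on a regular graph is governed by the in-degree counts of the protocol, apart
from cycles with three levels. The results do not cover irregular graphs, nor spread protocols with two levels on general
regular graphs. The exact minimum for a protocol that is not spread, and the constant in Theorem~\ref{thm:two}(b), are also
left open.

\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{app:A}
Put $c_i=K-1-s_i$, and let $\tau_{ij}=1$ if $j\to i$ and $\tau_{ij}=0$ otherwise. Then $j$ precedes $i$ if and only if $c_j$ is
below the \emph{threshold} $c_i+\tau_{ij}$. For $0\le a,a'\le K$ let
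\[
\Lambda(a,a')=\min(a,a')\,(K-\max(a,a')),\qquad \kappa=\Lambda/K^2,\qquad Y_a=a(K-a).
\]
The functions $\xi_a(c)=\one[c<a]-a/K$ are centred and have covariance $\kappa$. Summing over $a'$ gives
\begin{equation}\label{eq:rows}
\begin{gathered}
\sum\Lambda(a,a')=\tfrac K2Y_a,\qquad\sum\Lambda(a,a')^2=\tfrac K6(2Y_a^2+Y_a),\qquad\sum\Lambda(a,a')^3=\tfrac K4(Y_a^3+Y_a^2),\\
\sum\Lambda(a,a')\Lambda(a+1,a'+1)=\tfrac K3Y_aY_{a+1}.
\end{gathered}
\end{equation}
A symmetric matrix with nonnegative entries is dominated, as a form, by the diagonal matrix of its row sums. On vectors
indexed by $a=1,\dots,K-1$ define
\[
\begin{gathered}
V(x)=K^{-2}\sum_{a,a'}\Lambda(a,a')x(a)x(a'),\qquad \calD(x)=K^{-1}\sum_aY_ax(a)^2,\\
R(x)=\calD(x)-2V(x)=2K^{-2}\sum_{a<a'}\Lambda(a,a')\big(x(a)-x(a')\big)^2 .
\end{gathered}
\]
Thus $V(x)$ is the variance of a function of the level whose increments are $x$. For $0\le k\le m$ put
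\begin{equation}\label{eq:x}
x_{\pm k}(a)=\E\,\Delta f\Big(\Bin\big(k,\tfrac{a\pm1}K\big)+\Bin\big(m-k,\tfrac aK\big)\Big),
\end{equation}
with independent binomials. Note that $x_{k-m}(a+1)=x_k(a)$. We use repeatedly the \emph{one-step rule}: raising the mean of
one Bernoulli summand by $1/K$ changes $\E\varphi(\text{sum})$ by $K^{-1}\E\Delta\varphi(\text{sum of the others})$.

\subsection{Stage 1: splitting by order}
Fix $T$ with $|T|=\ell\ge2$ and write $X_i=[u_i]_T$. Call $i\in T$ a \emph{centre} if it is adjacent to all of
$T\setminus\{i\}$; otherwise $X_i=0$. For a centre, let $D_i(c)$ be the mean, given $c_i=c$, of $\Delta^{\ell-1}f$ evaluated at
the number of neighbours outside $T$ that precede $i$.

\begin{lemma}[Components]\label{lem:comp}
For centres $i,i'$ and independent uniform $c,c'$,
\begin{equation}\label{eq:gram}
\langle X_i,X_{i'}\rangle=\one[i=i']\,\E\big[G_{ii}(c,c)D_i(c)^2\big]-\E\big[G_{ii'}(c,c')D_i(c)D_{i'}(c')\big],
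\end{equation}
where $G_{ii'}(c,c')=\prod_{j\in T\setminus\{i,i'\}}\kappa(c+\tau_{ij},c'+\tau_{i'j})$, multiplied by
$\kappa(c+\tau_{ii'},c'+\tau_{i'i})$ if $i\ne i'$. Moreover,
\begin{equation}\label{eq:two}
\Big\|\sum_{i\in T}X_i\Big\|^2\le2\sum_{i\in T}\|X_i\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We follow \cite[Appendix~S-A]{LLNK}. On a function of one indicator, $I-A_j$ acts as a forward difference times the centred
indicator. Hence $X_i=(I-A_i)F_i$ with $F_i=D_i(c_i)\prod_{j\in T\setminus\{i\}}\xi_{c_i+\tau_{ij}}(c_j)$. The case $i=i'$ of
\eqref{eq:gram} is $\|F_i\|^2-\|A_iF_i\|^2$. For $i\ne i'$, both $A_iF_{i'}$ and $A_{i'}F_i$ vanish, so
$\langle X_i,X_{i'}\rangle=\langle F_i,F_{i'}\rangle$. Exactly one of the two agents precedes the other, whence
$\xi_{c+\tau_{ii'}}(c')\,\xi_{c'+\tau_{i'i}}(c)=-\kappa(c+\tau_{ii'},c'+\tau_{i'i})$. Averaging over the other coordinates gives
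\eqref{eq:gram}.

Let $\tilde X_i$ be built from $|D_i|$. Since all $G_{ii'}$ are nonnegative,
$\sum_{i\ne i'}\langle X_i,X_{i'}\rangle\le-\sum_{i\ne i'}\langle\tilde X_i,\tilde X_{i'}\rangle\le\sum_i\|\tilde X_i\|^2\le\sum_i\|X_i\|^2$.
\end{proof}

In particular,
\begin{equation}\label{eq:high}
Q_T\ge0\quad(\ell\ge3),\qquad Q_T\ge\frac m2K^2\sum_{i\in T}\|X_i\|^2\quad(\ell\ge4).
\end{equation}
A centre is \emph{pure} in $T$ if all its $\tau_{ij}$, $j\in T\setminus\{i\}$, agree, and \emph{mixed} otherwise. For $\ell=3$ put
$y_i=D_i/K$, indexed by the smaller threshold of $i$. Then $K^2\|X_i\|^2=\sP(y_i)-\sM(y_i)$, where
\[
\begin{array}{lll}
\text{pure:}&\sP(y)=K^{-1}\sum Y_a^2y(a)^2,&\sM(y)=K^{-2}\sum\Lambda(a,a')^2y(a)y(a'),\\[3pt]
\text{mixed:}&\sP(y)=K^{-1}\sum Y_aY_{a+1}y(a)^2,\quad&\sM(y)=K^{-2}\sum\Lambda(a,a')\Lambda(a+1,a'+1)y(a)y(a').
\end{array}
\]

\begin{lemma}[Triples]\label{lem:triple}
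For $K\ge3$ and $|T|=3$, $Q_T$ is at least the sum of $\Psi(y_i):=(\frac{2n}3-1)\sP(y_i)-d\,\sM(y_i)$ over the pure centres and
of $\frac m3\sP(y_i)$ over the mixed centres.
\end{lemma}
\begin{proof}
For a mixed centre, \eqref{eq:rows} gives $\sM\le\sP/3$, so $(\frac{2n}3-1)\sP-d\,\sM\ge\frac m3\sP$. By \eqref{eq:Q}, the claim
therefore holds whenever
\begin{equation}\label{eq:diag}
K^2\Big\|\sum X_i\Big\|^2\le\sum\sP(y_i).
\end{equation}
This is clear if there is at most one centre. Otherwise $T$ is a triangle.

If the triangle is transitive, then $G_{ii'}(c,c')=\kappa(l,l')\kappa(h,h')$ for all $i,i'$, where $l\le h$ are the two
thresholds of $i$ at $c$, and $l'\le h'$ are those of $i'$ at $c'$. This is a Schur product of positive semidefinite kernels, so
\eqref{eq:gram} gives \eqref{eq:diag}.

If the triangle is cyclic, all centres are mixed, and $G_{ii'}(c,c')=\kappa(c,c'+1)\kappa(c+1,c')$ for $i\ne i'$. This agrees with
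$G_{ii}$ off the diagonal. Comparing diagonals,
\[
K^2\langle X_i,X_{i'}\rangle=(\sE-\sM)(y_i,y_{i'}),\qquad \sE(y)=K^{-1}\sum_aa(K-1-a)y(a)^2\le\tfrac14\sP(y),
\]
because $(a+1)(K-a)\ge4$ for $1\le a\le K-2$. By symmetry, the subspaces $\{\sum y_i=0\}$ and $\{\text{all }y_i\text{ equal}\}$ are
orthogonal for both sides of the claim. On the first, $K^2\|\sum X_i\|^2=\sum(\sP-\sE)(y_i)$, so \eqref{eq:diag} holds. On the
second, $Q_T=((2n-3)\sP+3\sM-2n\sE)(y)\ge\frac{3m}2\sP(y)$, which suffices.
\end{proof}

Put
\begin{equation}\label{eq:const}
(\alpha,\beta,\lambda)=\Big(\frac{5m-1}3,\ 6m,\ \frac{5m-1}6\Big)\quad(K\ge4),\qquad
(\alpha,\beta,\lambda)=\Big(\frac{3m-1}3,\ \frac{5m}2,\ \frac{3m+1}3\Big)\quad(K=3).
\end{equation}
We claim that a pure centre contributes at least
\begin{equation}\label{eq:pure}
\alpha V(y)+\lambda R(y)\ \text{ to }Q^{(3)},\ y=D_i/K;\qquad\qquad\beta V(y)\ \text{ to }Q^{(4)},\ y=D_i/K^2 .
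\end{equation}
For $K\ge4$ we have $Y_a\ge3$, and \eqref{eq:rows} gives
$\Psi(y)\ge K^{-1}\sum\frac16Y_a(2mY_a-d)y(a)^2\ge\frac{5m-1}6\calD(y)=\alpha V(y)+\lambda R(y)$. For $K=3$, write
$\sigma=\frac12(y(1)+y(2))$ and $z=y(2)-y(1)$. In units of $2/9$,
\begin{equation}\label{eq:K3}
V=3\sigma^2+\tfrac14z^2,\qquad R=z^2,\qquad\Psi=(3m-1)\sigma^2+\tfrac{5m+1}4z^2=\alpha V+\lambda R .
\end{equation}
For $\ell=4$, \eqref{eq:gram} and \eqref{eq:rows} give $K^2\|X_i\|^2\ge K^{-1}\sum\frac14Y_a^2(3Y_a-1)y(a)^2$. This is at least
$6\calD(y)$ for $K\ge4$ and $\frac52\calD(y)$ for $K=3$. Now use \eqref{eq:high} and $\calD\ge2V$.

\subsection{Stage 2: the one- and two-agent terms}
Consider an agent of in-degree $b$. Attach $x_b$ to each of its $d-b$ outgoing edge ends, and $x_{b-d}$ to each of its $b$
incoming ends. These vectors are the functions $D_i$ for $\ell=2$, indexed by the threshold. By the one-step rule, applied first
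to the out-neighbours and then to the in-neighbours, the increments of $c\mapsto K\,\E[u_i\mid c_i=c]$ are
\[
\Omega_b=\sum_{k<b}x_k+\sum_{k<d-b}x_{-k},\qquad\text{so that}\qquad\Omega_{k+1}-\Omega_k=x_k-x_{k-m}.
\]
For an edge $T=\{i,i'\}$ whose ends carry $x$ and $x'$, Lemma~\ref{lem:comp} therefore gives
\begin{equation}\label{eq:norms}
K^2\|[u_i]_{\{i\}}\|^2=V(\Omega_{b_i}),\qquad K^2\|X_i\|^2=R(x)+V(x),\qquad K^2\langle X_i,X_{i'}\rangle=-V(x,x').
\end{equation}
Hence $Q_T=\frac m2(R(x)+R(x'))+\frac n2V(x+x')-V(x)-V(x')$. Let $W$ be the mean of $x$ over the $Nd$ ends, and $\bar\Omega$ the
mean of $\Omega_{b_i}$ over the agents. Expanding around these means yields, for every protocol,
\begin{equation}\label{eq:id}
\begin{aligned}
Q^{(1)}+Q^{(2)}={}&N\big[V(dW)-V(\bar\Omega)\big]+\frac m2\sum_{\rm ends}R(x)+\frac n2\sum_{\rm edges}V(x+x'-2W)\\
&-\sum_{\rm ends}V(x-W)-\sum_iV(\Omega_{b_i}-\bar\Omega).
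\end{aligned}
\end{equation}

\begin{lemma}[Critical points]\label{lem:crit}
Let $K\ge2$. If the protocol is spread, then $dW=\bar\Omega$ for every $f$. Otherwise, $dW-\bar\Omega$ is a nonzero multiple of
$\one$ for some $f$.
\end{lemma}
\begin{proof}
We have $N(dW-\bar\Omega)=\sum_bN_bZ_b$ with $Z_b=(d-b)x_b+bx_{b-d}-\Omega_b$. The increments $\Delta f(r)=K^p\binom rp$,
$0\le p\le m$, form a basis. For them $x_{\pm k}(a)$ is the $p$-th elementary symmetric function of $k$ copies of $a\pm1$ and
$m-k$ copies of $a$, namely $\sum_t(\pm1)^t\binom kt\binom{m-t}{p-t}a^{p-t}$. Thus
\[
\begin{gathered}
Z_b(a)=\sum_{t=0}^p\binom{m-t}{p-t}a^{p-t}\eta_t(b),\qquad \eta_t(b)=g_t(b)+(-1)^tg_t(d-b),\\
g_t(b)=(d-b)\binom bt-\binom b{t+1}.
\end{gathered}
\]
Here $\eta_0=0$, and $\sum_{b=0}^dg_t(b)=\binom{d+1}{t+2}-\binom{d+1}{t+2}=0$. For $t\ge1$, the coefficient of $b^{t+1}$ in $\eta_t$
cancels, and that of $b^t$ is $-(d-t)/(t-1)!$, which is nonzero for $t\le m$. So $\eta_1,\dots,\eta_m$ span the polynomials of
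degree less than $d$ that sum to zero on $\{0,\dots,d\}$. Their annihilator in $\R^{d+1}$ has dimension two and is spanned by
$1$ and $(-1)^b\binom db$. By \eqref{eq:w}, the protocol is spread if and only if $\sum_bN_b\eta_t(b)=0$ for all $t$. If it is not
spread, take for $p$ the least $t$ for which this fails.
\end{proof}

\emph{Proof of (a).} For $f_0(r)=-r$, every $x_j$ equals $-\one$ and all components of order at least three vanish. By
\eqref{eq:id},
\[
Q(f_0+\varepsilon f)=-2\varepsilon Nd\,V(\one,dW-\bar\Omega)+\varepsilon^2Q(f),
\]
where $W$ and $\bar\Omega$ belong to $f$. If the protocol is not spread, Lemma~\ref{lem:crit} makes this negative for a suitable
$f$ and arbitrarily small $\varepsilon$, and $f_0+\varepsilon f$ is then strictly decreasing. \hfill$\square$

The same formula shows that, for a spread protocol, adding an affine function to $f$ does not change $Q(f)$.

\emph{Proof of (d).} Now thresholds lie in $[0,1]$ and $\kappa(q,q')=\min(q,q')-qq'$. Lemma~\ref{lem:comp} holds with the same
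proof, so the orders $\ell\ge3$ are nonnegative. Every end carries $x(q)=\E\Delta f(\Bin(m,q))$, and \eqref{eq:norms} holds without
$K^2$, with $\Omega_b=dx$, $V(x)=\iint\kappa\,x(q)x(q')$ and $R(x)=\iint\kappa\,(x(q)-x(q'))^2$. Then \eqref{eq:id} reduces to
$\frac12Ndm\,R(x)$. This is positive unless the Bernstein polynomial $x$ is constant, that is, unless $f$ is affine.
\hfill$\square$

\subsection{Stage 3: two inequalities on a path}
From now on the protocol is spread. In this stage $d\ge3$. Nonnegativity of \eqref{eq:w} gives
$-1/\binom d2\le\theta\le1/\binom d3$, and for $d=3$ it gives $|\theta|\le1/3$. For a sequence $z_0,\dots,z_m$ in a space with a
positive semidefinite form $|\cdot|^2$, put
\[
S_\ell=\sum_{k=0}^{d-\ell}w_k\binom{d-k}\ell|\Delta^{\ell-1}z_k|^2\qquad(\ell=1,2,3).
\]
We use the elementary inequality
\begin{equation}\label{eq:elem}
y|z'|^2\le\frac y{1-y/h}|z|^2+h|z'-z|^2\qquad(0\le y<h).
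\end{equation}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
We have $\sum_k(d-k)w_k|z_k-z_0|^2\le\alpha S_2+\beta S_3$. This holds for $m\ge2$ with the constants \eqref{eq:const} for $K\ge4$,
and for $m\ge5$ with those for $K=3$.
\end{lemma}
\begin{proof}
Let $v_k=\Delta z_k$ and $B_k=\binom{d-k}2$. By Cauchy--Schwarz the left side is at most $\sum_kH_k|v_k|^2$, where
$H_k=\sum_{j>k}j(d-j)w_j$. We have $3H_0=nB_0$ and, for $k\ge1$,
\[
3(m-1)H_k=B_k\big[k(m-7+2k)w_k+(m-1+2k)(d-k+1)w_{k-1}\big].
\]
Indeed, both sides equal $(m-1)(d+2k+1)B_k$ for $w\equiv1$, and $-6kB_kw_k$ for $w_b=(-1)^b\binom db$. Regrouping,
\[
3\sum_kH_k|v_k|^2=nB_0|v_0|^2+\sum_{b=0}^{m-1}w_bB_b\Big[\frac{b(m-7+2b)}{m-1}|v_b|^2+(m-1-b)y_b|v_{b+1}|^2\Big],
\qquad y_b=\frac{m+1+2b}{m-1}.
\]
We compare this, one $b$ at a time, with
\[
3(\alpha S_2+\beta S_3)=\sum_bw_bB_b\big[3\alpha|v_b|^2+(m-1-b)\beta|\Delta v_b|^2\big].
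\]

Let $m\ge3$ and $b\ge1$. For $b\le m-2$ we have $y_b\le3$. After \eqref{eq:elem} with $h=\beta$, the coefficient of $|v_b|^2$ is at
most
\begin{equation}\label{eq:load}
m+1+\frac{b(2m-10)}{m-1}+\frac{9(m-2)}{\beta-3}<m+5+\max(0,2m-10).
\end{equation}

\emph{The case $m\ge5$.} It suffices to take $3\alpha=3m-1$ and $\beta=5m/2$. Then \eqref{eq:load} is at most $3\alpha-4$. Since
$d\ge6$, we have $14/15\le w_0\le2w_1$ and $B_0\le\frac32B_1$. Move $w_0B_0|v_1|^2\le3w_1B_1|v_1|^2$ from the term $b=0$ to the term
$b=1$, which has room for it. In the term $b=0$, the coefficient of $|v_1|^2$ drops from $m+1$ to $m$. After \eqref{eq:elem} with
$h=(m-1)\beta$, the coefficient of $|v_0|^2$ is at most $\frac{15}{14}(m+2)+\frac{10}9m\le3m-1$.

\emph{The cases $m=3,4$.} Now $3\alpha=5m-1$ and $\beta=6m$, so \eqref{eq:load} suffices for $b\ge1$. For $b=0$, use $w_0\ge5/6$ to
obtain the coefficient $\frac65(m+2)+\frac98(m+1)\le5m-1$.

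\emph{The case $m=2$.} We need $12|v_0|^2+6w_2|v_1|^2\le27w_0|v_0|^2+9w_1|v_1|^2+36w_0|\Delta v_0|^2$. By linearity, check only
$\theta=\pm\frac13$. For $(w_0,w_1,w_2)=(\frac23,2,0)$ it is immediate. For $(\frac43,0,2)$ it follows from
$12|v_1|^2\le16|v_0|^2+48|\Delta v_0|^2$.
\end{proof}

\begin{lemma}[Poincar\'e weights]\label{lem:weights}
Let $\gamma_k=\sum_{b\le k}w_b(\frac d2-b)$ and $\nu_k=1+\frac{m-k+2}{2(k+2)}$.
\begin{enumerate}
\item[(i)] If $m\ge3$, or if $m=2$ and $|\Delta^2z_0|=0$, then $\frac56\sum_k\gamma_k|z_k|^2\le\frac m2S_1+\frac{5m-1}6S_2$.
\item[(ii)] If $m\ge5$, then $\sum_k\nu_k\gamma_k|z_k|^2\le\frac m2S_1+\frac{3m+1}3S_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Checking the same two sequences $w$ as before gives
\[
2m\gamma_k=(d-k)\big[(k^2-2k+m)w_k+k(d-k+1)w_{k-1}\big].
\]
For any positive weights $\mu_k$, regrouping gives
\[
2m\sum_k\mu_k\gamma_k|z_k|^2=\sum_{b=0}^m(d-b)w_b\big[\mu_b(b^2-2b+m)|z_b|^2+(m-b)y_b|z_{b+1}|^2\big],\qquad y_b=(b+1)\mu_{b+1}.
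\]
On the other hand, $2m(\frac m2S_1+\lambda S_2)=\sum_b(d-b)w_b[m^2|z_b|^2+(m-b)\lambda m|\Delta z_b|^2]$. By \eqref{eq:elem}, it suffices
to have $y_b<\lambda m$ for $b<m$ and
\begin{equation}\label{eq:scalar}
\mu_b(b^2-2b+m)+\frac{(m-b)y_b}{1-y_b/(\lambda m)}\le m^2\qquad(0\le b\le m),
\end{equation}
the second term being absent for $b=m$.

(i) Take $\mu_k=\frac56$ and $\lambda=\frac{5m-1}6$. Then $y_b/(\lambda m)\le5/(5m-1)$. For $m\ge3$ the left side of
\eqref{eq:scalar} is at most
\[
\frac56\Big[2m+b(m-3)+\frac{5(b+1)(m-b)}{5m-6}\Big]\le\frac56\Big[m(m-1)+\frac{5(m+1)^2}{4(5m-6)}\Big]\le\frac56m^2 .
\]
For $m=2$, write $z_k=z+(k-1)\delta$. The right side of (i) minus the left side is
$\frac{11}6|z|^2-(4-5\theta)\langle z,\delta\rangle+(\frac{15}2+6\theta)|\delta|^2$. This is nonnegative for $|\theta|\le\frac13$, because
$(\frac{17}3)^2<4\cdot\frac{11}6\cdot\frac{11}2$.

(ii) Take $\mu_k=\nu_k=\frac{m+k+6}{2(k+2)}$ and $\lambda=\frac{3m+1}3$. For $b=m$, \eqref{eq:scalar} reads
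$(m+3)(m-1)\le m(m+2)$. For $b=0$ we have $y_0/(\lambda m)\le3/40$, and $\frac{m+6}4+\frac{40}{37}\cdot\frac{m+7}6\le m$.

For $1\le b\le m-1$ we have $y_b\le m(m+3)/(m+2)$, which gives $(1-y_b/(\lambda m))^{-1}\le1+\frac3{2m}$. Insert this bound in
\eqref{eq:scalar} and put $t=m-b$. The right side minus the left side, multiplied by $4m(b+2)(b+3)$, becomes
\[
12b^2(b+3)+(2b^4-47b^2-103b-42)\,t+(4b^3+15b^2-15b-70)\,t^2+(2b^2+12b+14)\,t^3 .
\]
For $b\ge6$ all four coefficients are positive. For $b=1,\dots,5$, the cubic increases on the relevant range $t\ge\max(1,5-b)$, and
its values at the left endpoint are $24$, $198$, $480$, $1110$ and $2772$.
\end{proof}

\subsection{Stage 4: assembly}
Let $K\ge3$, and first let $d\ge3$. There are two \emph{sides}: the sequence $z_k=x_k$ with weights $w_k$, and the sequence
$z_k=x_{-k}$ with weights $w_{d-k}$. The reversed weights again have the form \eqref{eq:w}. Write $S_\ell(q)$ for $S_\ell$ computed
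on one side with the form $q$.

An agent of in-degree $b$ is a pure centre in $\binom{d-b}{\ell}$ sets made of itself and $\ell$ out-neighbours. By the one-step
rule, $D_i=K^{\ell-1}\Delta^{\ell-1}z_b$ for these sets, on the first side. The same holds, up to sign, for in-neighbours on the
second side, with index $d-b$. The agent is a mixed centre in $b(d-b)$ triples, with $y_i=x_b-x_{b-1}$.

In \eqref{eq:id}, the first term vanishes by Lemma~\ref{lem:crit}. Drop the sum over edges. Replace $W$ by $x_0$ in the fourth term,
which can only lower the result since $W$ is the mean. With \eqref{eq:pure} and Lemma~\ref{lem:triple}, we obtain
\begin{equation}\label{eq:Phi}
\frac nNQ\ \ge\ \Phi+\beta\sum_{\rm sides}S_3(V),
\end{equation}
where
\[
\begin{aligned}
\Phi={}&\sum_{\rm sides}\frac m2S_1(R)+\sum_{\rm sides}S_2(\alpha V+\lambda R)+\frac m3\sum_bb(d-b)w_b\,\sP_{\rm mixed}(x_b-x_{b-1})\\
&-\sum_{\rm sides}\sum_k(d-k)w_kV(z_k-z_0)-\sum_bw_bV(\Omega_b-\bar\Omega).
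\end{aligned}
\]
For the last term, write it as $\frac1n\sum_{b<b'}w_bw_{b'}V(\Omega_{b'}-\Omega_b)$, apply Cauchy--Schwarz to each difference, and use
$\sum_bbw_b=nd/2$. This gives
\begin{equation}\label{eq:poincare}
\sum_bw_bV(\Omega_b-\bar\Omega)\le\sum_{k=0}^m\gamma_kV(x_k-x_{k-m}).
\end{equation}
The number $\gamma_k$ equals $\gamma_{m-k}$ computed with the reversed weights.

\emph{The case $K\ge4$, $d\ge3$.} We first show that
\begin{equation}\label{eq:level}
V(x_k-x_{k-m})\le\tfrac56\big(R(x_k)+R(x_{k-m})\big).
\end{equation}
There is a function $D$ on $\{0,\dots,K-1\}$ with $x_k(a)=D(a)$ and $x_{k-m}(a)=D(a-1)$. Both sides of \eqref{eq:level} are combinations
of the squares $K^{-2}(D(c)-D(c'))^2$, $c<c'$. The weights are $1$ on the left and $\frac53[c(K-c')+(c+1)(K-1-c')]$ on the right. The
right weight exceeds $1$ for every pair except $(0,K-1)$. The pairs $(0,1)$ and $(1,K-1)$ have surpluses at least $\frac73$ and
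$\frac23$. By Cauchy--Schwarz they supply the weight $(\frac37+\frac32)^{-1}=\frac{14}{27}$ to $(0,K-1)$. The route through
$K-2\ne1$ supplies as much again, and \eqref{eq:level} follows.

Now apply Lemma~\ref{lem:hardy} with the form $V$ and Lemma~\ref{lem:weights}(i) with the form $R$, on each side. For $m=2$ the extra
hypothesis holds, because $\Delta^2z_0$ is a multiple of $\one$. The two negative terms of \eqref{eq:Phi} are absorbed, so $Q\ge0$.

\emph{The case $K=3$, $d\ge6$.} Let $\zeta_j=x_j(2)-x_j(1)$. Then $x_k-x_{k-m}=(\zeta_{k-m},\zeta_k)$. Since
$(\nu_k-1)(\nu_{m-k}-1)=\frac14$, in units of $2/9$ we have
\[
V(x_k-x_{k-m})=\zeta_k^2+\zeta_k\zeta_{k-m}+\zeta_{k-m}^2\le\nu_kR(x_k)+\nu_{m-k}R(x_{k-m}).
\]
Lemmas~\ref{lem:hardy} and~\ref{lem:weights}(ii) again give $Q\ge0$.

\emph{Equality in these two cases.} No mixed centre, of any order, was used. Suppose that $f$, as a polynomial on $\{0,\dots,d\}$, has
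degree $p\ge2$. By \eqref{eq:spread}, some agent $i$ has in-degree $1$ or $2$. Let $T$ consist of $i$ and $p$ of its neighbours, chosen
so that $i$ is mixed. Then $D_i$ is a nonzero constant, and $F_i$ vanishes identically at $c_i=0$ but not at $c_i=1$. So $X_i\ne0$,
and Lemma~\ref{lem:triple} or \eqref{eq:high} gives $Q(f)>0$.

\emph{The case $K=3$, $d=3,4,5$.} We evaluate $\Phi$. As $f$ varies, $x_j(a)$ ranges over the span of the elementary symmetric
functions $e_0,\dots,e_m$ of $m$ numbers, of which $|j|$ equal $a-\frac32+\operatorname{sgn}j$ and the others equal $a-\frac32$. Affine
payoffs correspond to $e_0$ and do not affect $\Phi$. Let $\sigma_j=\frac12(x_j(1)+x_j(2))$. Modulo $e_0$, we use the following basis,
listed for $k\ge0$:
\[
\begin{array}{llll}
p=1:&e_1&\sigma_k=k,&\zeta_k=m;\\[2pt]
p=2:&e_2&\sigma_k=\binom k2,&\zeta_k=(m-1)k;\\[2pt]
p=3,\ d=4:&2e_3-\frac12e_1&\sigma_k=2\binom k3,&\zeta_k=2\binom k2-1;\\[2pt]
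p=3,\ d=5:&e_3-\frac34e_1&\sigma_k=\binom k3,&\zeta_k=2\binom k2-2;\\[2pt]
p=4,\ d=5:&2e_4-\frac12e_2\quad&\sigma_k=2\binom k4,\quad&\zeta_k=2\binom k3-k.
\end{array}
\]
For negative indices, $\sigma_{-k}=(-1)^p\sigma_k$ and $\zeta_{-k}=(-1)^{p-1}\zeta_k$. In units of $2/9$, the forms are given by
\eqref{eq:K3}, and the mixed term is $2m\sum_bb(d-b)w_b(x_b(1)-x_{b-1}(1))^2$. Substitution gives the matrices of $\Phi/2$ for
$d=3,4,5$:
\[
\begin{pmatrix}4&-12\theta\\-12\theta&\frac{31}2\end{pmatrix},\qquad
\begin{pmatrix}50&0&60\theta-50\\0&235+60\theta&0\\60\theta-50&0&165+360\theta\end{pmatrix},
\]
\[
\begin{pmatrix}210&0&-216&-120\theta\\0&\frac{3003}2&-180\theta&-\frac{345}2\\-216&-180\theta&852&-1170\theta\\
-120\theta&-\frac{345}2&-1170\theta&\frac{659}2\end{pmatrix}.
\]
For instance, the five terms of $\Phi$ make up the top left entries as $24+20+8-18-30$, $135+80+30-60-135$ and
$480+220+80-150-420$.

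The first matrix is positive definite for $|\theta|\le\frac13$. The second is positive definite for
$-\frac16\le\theta\le\frac14$, since $60^2<50\cdot105$. For $|\theta|\le\frac1{10}$, the third is strictly diagonally dominant after
its first column is doubled, and so it is positive definite. Hence $Q(f)>0$ for every non-affine $f$.

\emph{The case $d=2$.} Up to scale and affine terms there is one payoff, with $x_j(a)=a-\frac K2+j$. Put
$v=V(\one)=\frac{K^2-1}{12}$ and $\varrho=\frac{K^2-4}{15}$. Then $W=x_0$ and $R(x_j)=\varrho v$. The two negative terms of
\eqref{eq:id} cost $2v$ for an agent of in-degree $1$, and $v$ for any other agent. The sum over edges equals $ev$. Each agent is
the centre of one triple, with $y_i=\one$, and by \eqref{eq:rows} both bounds in Lemma~\ref{lem:triple} equal $2\varrho v$. Hence
$Q\ge Nv(3\varrho-2)$, which is positive for $K\ge4$. This completes (b).

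For $K=3$ we compute $Q^{(3)}$ exactly from \eqref{eq:gram}. We have $K^2\|X_i\|^2=\frac73v$ for a pure centre and $\frac43v$ for a
mixed one. If $T$ is not a triangle, $Q_T$ equals this value. The quantity $K^2(\sum\|X_i\|^2-\|\sum X_i\|^2)$ is $6v$ for a transitive
triangle and $v$ for a cyclic one. With $\varrho=\frac13$,
\[
Q/v=\tfrac53(N-N_1)-\tfrac13N_1+\tfrac32e+6t_1+t_2=\Gamma/6,
\]
which is (c). \hfill$\square$

\section{Proof of Theorem~\ref{thm:two}}\label{app:B}
For $K=2$ the vectors $x_j$ are numbers, $V(x)=x^2/4$ and $R=0$. Number the agents by their in-degrees $0,\dots,d$. The edge $i<i'$
carries $(x_k,x_{-k'})$ with $k=i$ and $k'=d-i'$, so the edges correspond to the pairs $k,k'\ge0$ with $k+k'\le m$. Mixed centres have
$X_i=0$. By \eqref{eq:norms} and \eqref{eq:gram}, the first three orders of $4\Et$ are
\begin{equation}\label{eq:K2}
\sum_b\Omega_b^2,\qquad\sum_\pm\sum_k(d-k)x_{\pm k}^2,\qquad\sum_\pm\sum_k\binom{d-k}2\big(x_{\pm(k+1)}-x_{\pm k}\big)^2 ,
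\end{equation}
and the second order of $4\Eh$ is $\frac12\sum_{k+k'\le m}(x_k+x_{-k'})^2$.

\emph{Part (a).} For $f(r)=r(r-d)$ we have $x_j=j$ and $\Omega_b=m(b-\frac d2)$, and there are no orders above three. The sums
\eqref{eq:K2} are $ndm$ times $\frac{m(d+2)}{12}$, $\frac d6$ and $\frac13$, with total $ndm\cdot\frac{n(d+2)}{12}$. The second order of
$4\Eh$ is $ndm\cdot\frac{d+2}{24}$. By \eqref{eq:gram}, the two pure components of each triangle cancel, so the third order is entirely
harmonic. Thus $\rh=\frac{d+10}{2n(d+2)}$, as claimed. For $N\ge8$ this is below $1/N$, so $Q(f)<0$. Subtracting a large multiple of $r$
makes $f$ strictly decreasing without changing $Q(f)$.

\emph{Part (b), lower bound.} Write $H=\Eh$, and let $\lesssim$ hide absolute constants. By \eqref{eq:two}, the orders $\ell\ge3$
contribute at most $3H$ to $\Et$. In particular the third sum in \eqref{eq:K2} is $\lesssim H$.

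Let $J=\{0,\dots,\lfloor m/2\rfloor\}$, and let $\mu$ and $\mu'$ be the means of $x_k$ and $x_{-k}$ over $J$. The edges with $k,k'\in J$
give
\[
N\sum_{k\in J}(x_k-\mu)^2+N\sum_{k\in J}(x_{-k}-\mu')^2+N^2(\mu+\mu')^2\lesssim H ,
\]
so $\mu'$ may be replaced by $-\mu$ in the second sum. For $k\notin J$, the $d-k$ partners $k'$ all lie in $J$, and
$(x_k-\mu)^2\le2(x_k+x_{-k'})^2+2(x_{-k'}+\mu)^2$. Summing, and arguing symmetrically for $x_{-k}$, gives
\[
\sum_{k=0}^m(d-k)\big[(x_k-\mu)^2+(x_{-k}+\mu)^2\big]\lesssim H .
\]
Applying Cauchy--Schwarz to each $\Omega_b$ in \eqref{eq:K2} now yields $\Et\lesssim N^3\mu^2+NH$.

It remains to bound $\mu$. Some $k\le\sqrt N$ has $(x_k-\mu)^2\lesssim HN^{-3/2}$. By the third sum in \eqref{eq:K2},
$(x_k-x_0)^2\lesssim\sqrt N\,H/N^2$. Hence $(x_0-\mu)^2\lesssim HN^{-3/2}$. In the same way $(x_0+\mu)^2\lesssim HN^{-3/2}$. Thus
$\mu^2\lesssim HN^{-3/2}$, and $\Et\lesssim N^{3/2}H$.

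\emph{Part (b), upper bound.} Let $\Delta f(r)=-1$ for $r<m/2$ and $\Delta f(r)=1$ otherwise. By Lemma~\ref{lem:energy},
\[
\Eh=4\sum_T\frac1{|T|}\sum_{i<i'\in T}\|[u_i-u_{i'}]_T\|^2\le2\sum_{i<i'}\|(I-A_i)(I-A_{i'})(u_i-u_{i'})\|^2 .
\]
The mixed second difference of $u_i-u_{i'}$ in $(c_i,c_{i'})$ is $-\Delta f(r)-\Delta f(r')$. Here $r$ counts the other agents preceding
$i$ when $c_i=1$, and $r'$ counts those preceding $i'$ when $c_{i'}=0$. Their laws are $k+\Bin(m-k,\frac12)$ and
$\Bin(m-k',\frac12)$. The difference vanishes when $r'<m/2\le r$. By Hoeffding's inequality this fails with probability at most
$e^{-k^2/2m}+e^{-k'^2/2m}$, and summing over the edges gives $\Eh\lesssim N^{3/2}$.

The same tail bound gives $x_{\pm k}=\pm1+O(e^{-k^2/2m})$. Hence $\Omega_b=2b-d+O(\sqrt N)$ and $\Et\gtrsim N^3$.
\hfill$\square$

\end{document}
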